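# A short proof that slowing the twist of a tube creates a bound state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Kovařík proved that if the twist of a screw-shaped tube is locally slowed down in the mean, then the Dirichlet Laplacian has an eigenvalue below its essential spectrum. We give a short, self-contained proof for an arbitrary bounded connected cross-section. The lower bound on the essential spectrum comes from taking the $L^2$ norm along the tube and applying the Cauchy–Schwarz inequality. No ground-state representation, fibre decomposition, unique continuation or boundary regularity is needed. A few more lines settle the critical case without the smoothness and sign conditions of the original paper.

## 1. The theorem

Let $\omega\subset\mathbb R^2$ be nonempty, bounded, open and connected. Let $\theta:\mathbb R\to\mathbb R$ be Lipschitz; this includes every differentiable function with bounded derivative. Put $b=\theta'$, and assume that for some constants $\beta,s_0>0$,
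$$
b(s)=\beta\qquad\text{for } |s|>s_0 .
$$
For $t=(t_2,t_3)$ set
$$
\mathcal L(s,t)=\bigl(s,\ t_2\cos\theta(s)+t_3\sin\theta(s),\ t_3\cos\theta(s)-t_2\sin\theta(s)\bigr).
$$
Let $H$ be the Dirichlet Laplacian in the tube $\mathcal L(\mathbb R\times\omega)$. Write $A=t_2\partial_{t_3}-t_3\partial_{t_2}$ for the angular derivative, and define
$$
E=\inf\bigl\{\|\nabla g\|^2+\beta^2\|Ag\|^2:\ g\in H_0^1(\omega),\ \|g\|=1\bigr\}. \tag{1}
$$
All norms and inner products are those of $L^2$, and functions in $H_0^1$ are extended by zero.

Let $\omega^*$ be the union of all rotations of $\omega$ about the origin. It is a disc or an annulus (possibly a punctured disc), so it is connected. We say that $\omega$ is *not rotationally symmetric* if
$$
H_0^1(\omega)\ne H_0^1(\omega^*). \tag{2}
$$
For a Lipschitz domain this just means $\omega\neq\omega^*$. In general it is the usual convention of ignoring sets of zero capacity [K, §2.3]. Nothing is lost by this reading: if (2) fails, $H$ has no eigenvalues at all (Section 6).

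**Theorem.** *Suppose that $\omega$ is not rotationally symmetric. Then $\inf\sigma_{\rm ess}(H)=E$, and $H$ has an eigenvalue of finite multiplicity below $E$ in each of the following cases:*

*(a) $\int_{\mathbb R}(b^2-\beta^2)\,ds<0$;*

*(b) $\int_{\mathbb R}(b^2-\beta^2)\,ds=0$, and $b$ is not almost everywhere equal to $\beta$.*

## 2. Previous results and what is new

Part (a) is the main theorem of Exner and Kovařík [EK, Theorem 2]. They also proved (b) under the additional assumptions that $b+\beta>0$ and that $b'$ exists and is square integrable [EK, Theorem 3]. The necessary condition $b\not\equiv\beta$ is tacit there.

The trial function for (a), which follows an idea of Goldstone and Jaffe [GJ], is already simple, and we keep it up to a trivial change. The work lies in the two facts that make it effective:

- There is no essential spectrum below $E$.
- The minimiser $f$ of (1) satisfies $Af\ne0$.

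**The essential spectrum.** The known argument has three stages.

1. One proves that the ground state $f$ of the variable-coefficient operator $-\Delta-\beta^2A^2$ is strictly positive [EK, Lemma 2(a)].
2. One substitutes $u=f\phi$ and integrates by parts to obtain a ground-state representation for the uniformly twisted tube [EK, Theorem 1].
3. One shows that changing the twist, which is a second-order perturbation, preserves the essential spectrum. This is stated without proof in [EK]. It is proved in [BKRS, §4.1] for $C^2$ cross-sections, through compactness of a resolvent difference.

The papers [EK] and [BKRS] also use an analytic family of fibre operators. The shortest versions I know, [BHK, §3.3] and [BE, §5], avoid the fibres but still rest on stages 1 and 2. So does the recent treatment of soft waveguides in [ES, §3].

**The condition $Af\neq0$.** In [EK, Lemma 2(b)] this is deduced from the behaviour of the derivative of $f$ on $\partial\omega$. In [BKRS, §2.2] it is proved with Bessel functions and unique continuation, for $C^2$ domains containing the origin.

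**What is new.**

- Stages 1 and 2 are replaced by one application of Cauchy–Schwarz to $\rho(t)=\|v(\cdot,t)\|_{L^2(\mathbb R)}$. This uses only the definition of $E$, and not even the existence of $f$. Stage 3 is replaced by a cutoff, so that the only perturbation considered is a bounded potential with bounded support.
- The condition $Af\ne0$ follows from the minimum principle for the ordinary Laplacian, applied on $\omega^*$. The boundary of $\omega$ never enters, and the argument works under the sharp hypothesis (2).
- Both additional assumptions in the critical case are removed.

The inequality for $\rho$ adapts the Hoffmann-Ostenhof inequality of many-body theory [HH]. I have not seen it used for twisted tubes. The cutoff is a form of the standard IMS localisation [CFKS, Chapter 3].

## 3. Preliminaries

Besides elementary Sobolev calculus and the min–max principle, we use three textbook facts.

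- **Rellich's theorem.** If $U\subset\mathbb R^n$ is open and $K\subset U$ is bounded and measurable, then $u\mapsto 1_Ku$ is compact from $H_0^1(U)$ to $L^2(U)$.
- **Weyl's theorem** [RS, §XIII.4]. If $H\ge0$ is self-adjoint, $W$ is bounded and self-adjoint, and $W(H+1)^{-1}$ is compact, then $\sigma_{\rm ess}(H+W)=\sigma_{\rm ess}(H)$.
- **The minimum principle** [GT, Corollary 8.11 and Theorem 2.2]. Let $E\geq0$. A nonnegative weak solution of $-\Delta f=Ef$ on a connected open set is smooth and superharmonic. Hence it is either strictly positive or identically zero.

On $\mathbb R\times\omega$ the map $\mathcal L$ is bi-Lipschitz and preserves volume. By the chain rule, composition with $\mathcal L$ identifies $H$ with the operator of the closed form
$$
Q[u]=\|\nabla_tu\|^2+\|Du\|^2,\qquad D=\partial_s+b(s)A,\qquad u\in H_0^1(\mathbb R\times\omega).
$$
The coefficients are real, so it suffices to consider real-valued functions.

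By Rellich's theorem, (1) has a minimiser $f$. Replacing $f$ by $|f|$, we may assume $f\ge0$. Its Euler–Lagrange equation is
$$
\langle\nabla f,\nabla g\rangle+\beta^2\langle Af,Ag\rangle=E\langle f,g\rangle,\qquad g\in H_0^1(\omega). \tag{3}
$$
Since $A$ is antisymmetric on $H_0^1(\omega)$, we have $\langle Af,f\rangle=0$.

## 4. Proof of the main theorem

### Step 1. There is no essential spectrum below $E$

Let $v\in C_c^\infty(\mathbb R\times\omega)$ vanish for $|s|\le s_0$, and put
$$
\rho(t)=\Bigl(\int_{\mathbb R}v(s,t)^2\,ds\Bigr)^{1/2}.
$$
By the triangle inequality in $L^2(\mathbb R)$, the function $\rho$ is Lipschitz. It has compact support in $\omega$, so $\rho\in H_0^1(\omega)$. Differentiate $\rho^2$, and use $Dv=\partial_sv+\beta Av$ and $\int v\,\partial_sv\,ds=0$. This gives
$$
\rho\,\nabla\rho=\int_{\mathbb R}v\,\nabla_tv\,ds,\qquad \beta\rho\,A\rho=\int_{\mathbb R}v\,Dv\,ds .
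$$
Where $\rho>0$, Cauchy–Schwarz yields
$$
|\nabla\rho|^2+\beta^2|A\rho|^2\le\int_{\mathbb R}\bigl(|\nabla_tv|^2+|Dv|^2\bigr)\,ds .
$$
The same holds almost everywhere on $\{\rho=0\}$, where $\nabla\rho=0$ almost everywhere. Integrating over $\omega$ and using (1), we obtain
$$
Q[v]\ge E\|\rho\|^2=E\|v\|^2. \tag{4}
$$

Now let $u\in C_c^\infty(\mathbb R\times\omega)$ be arbitrary, and put $K=(-s_0-2,s_0+2)\times\omega$. Fix a smooth function $\alpha(s)$ with $|\alpha'|\le1$ that equals $0$ for $|s|\le s_0$ and $\pi/2$ for $|s|\ge s_0+2$. Then (4) applies to $v=u\sin\alpha$. We have $|\nabla_tv|\le|\nabla_tu|$ and, by Cauchy–Schwarz again,
$$
|Dv|^2=|(\sin\alpha)\,Du+(\cos\alpha)\,\alpha'u|^2\le|Du|^2+1_Ku^2 .
$$
Since $v=u$ outside $K$, it follows that
$$
Q[u]+\|1_Ku\|^2\ \ge\ Q[v]\ \ge\ E\|v\|^2\ \ge\ E\|u\|^2-E\|1_Ku\|^2 .
$$
By density, $H+(E+1)1_K\ge E$. The resolvent $(H+1)^{-1}$ is bounded from $L^2$ to $H_0^1$, so $1_K(H+1)^{-1}$ is compact by Rellich's theorem. Weyl's theorem now gives $\inf\sigma_{\rm ess}(H)\ge E$.

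### Step 2. $Af\ne0$

Suppose that $Af=0$. Then $f$, extended by zero, is a radial function on $\mathbb R^2$. By (3), it satisfies $-\Delta f=Ef$ weakly in $\omega$. Being radial, it satisfies this equation in every rotated copy of $\omega$, and hence in their union $\omega^*$. By the minimum principle, $f$ is smooth and strictly positive in $\omega^*$.

For every $g\in C_c^\infty(\omega^*)$ we therefore have $g/f\in C_c^\infty(\omega^*)$, and so
$$
g=(g/f)\,f\in H_0^1(\omega).
$$
Thus $H_0^1(\omega^*)=H_0^1(\omega)$, contrary to (2).

### Step 3. The trial function

For $\varphi\in H^1(\mathbb R)$, the product $\varphi f=\varphi(s)f(t)$ belongs to $H_0^1(\mathbb R\times\omega)$, and $D(\varphi f)=\varphi'f+b\varphi\,Af$. Since $\langle Af,f\rangle=0$ and $\|\nabla f\|^2=E-\beta^2\|Af\|^2$, we get
$$
Q[\varphi f]-E\|\varphi f\|^2=\int_{\mathbb R}(\varphi')^2\,ds+\|Af\|^2\int_{\mathbb R}(b^2-\beta^2)\,\varphi^2\,ds. \tag{5}
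$$

Take $\varphi_\delta(s)=e^{-\delta|s|}$, for which $\int(\varphi_\delta')^2=\delta$. As $\delta\downarrow0$, the right side of (5) tends to $\|Af\|^2\int(b^2-\beta^2)$. In case (a) this limit is negative by Step 2, so $\inf\sigma(H)<E$. By Step 1, $\inf\sigma(H)$ is an isolated eigenvalue of finite multiplicity below the essential spectrum.

To see that the threshold is exactly $E$, let $\varepsilon>0$ and choose a nonzero $\varphi\in C_c^\infty(s_0,\infty)$ with $\|\varphi'\|^2\le\varepsilon\|\varphi\|^2$. By (5), disjointly supported right translates of $\varphi f$ span an infinite-dimensional space on which $Q[u]\le(E+\varepsilon)\|u\|^2$. The min–max principle gives $\inf\sigma_{\rm ess}(H)\le E+\varepsilon$.

This proves (a) and the identity $\inf\sigma_{\rm ess}(H)=E$. ∎

## 5. The critical case

We prove (b) by a contrapositive form of the Goldstone–Jaffe perturbation argument. Assume that $\int(b^2-\beta^2)=0$ and that $H$ has no spectrum below $E$. By Step 1, it suffices to show that this forces $b=\beta$ almost everywhere.

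The bilinear form $P(u,v)=Q(u,v)-E\langle u,v\rangle$ is nonnegative, and $P(\varphi_\delta f,\varphi_\delta f)\to0$ by (5). By Cauchy–Schwarz for $P$, we have $P(\varphi_\delta f,v)\to0$ for every fixed $v$ in the form domain.

Take $v=\eta(s)g(t)$ with $\eta\in C_c^\infty(\mathbb R)$ and $g\in H_0^1(\omega)$. By (3),
$$
P(\varphi_\delta f,\eta g)=\int_{\mathbb R}\Bigl(\bigl\langle\varphi_\delta'f+b\varphi_\delta Af,\ \eta'g+b\eta\,Ag\bigr\rangle-\beta^2\varphi_\delta\,\eta\,\langle Af,Ag\rangle\Bigr)\,ds .
$$
On the support of $\eta$, we have $\varphi_\delta\to1$ and $\varphi_\delta'\to0$ uniformly. Therefore
$$
\langle Af,Ag\rangle\int_{\mathbb R}(b^2-\beta^2)\,\eta\,ds+\langle Af,g\rangle\int_{\mathbb R}b\,\eta'\,ds=0. \tag{6}
$$

First take $g=f$. Since $\langle Af,f\rangle=0$ and $Af\neq0$, the first integral in (6) vanishes for every $\eta$. Next choose $g$ with $\langle Af,g\rangle\ne0$, which is possible because $H_0^1(\omega)$ is dense in $L^2(\omega)$. Then $\int b\,\eta'=0$ for every $\eta$. Hence $b$ is constant almost everywhere, and the constant must be $\beta$. ∎

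**Remark.** When $b^2\not\equiv\beta^2$, part (b) can also be deduced from (5) and Simon's theorem on one-dimensional potentials of mean zero [S]. The argument above also covers a pure reversal of the twist, with $b=-\beta$ on an interval and $b=\beta$ elsewhere. In that case (5) shows that no trial function of the form $\varphi f$ can succeed.

## 6. The symmetry hypothesis is sharp

This section is not used in the proof. It justifies the statements about (2) made in Section 1.

*If $\omega$ is the interior of its closure, for example if it is Lipschitz, then (2) is equivalent to $\omega\ne\omega^*$.* Clearly (2) implies $\omega\neq\omega^*$. Conversely, if $\omega\ne\omega^*$, then the open set $\omega^*$ is not contained in $\overline\omega$. A nonzero test function supported in $\omega^*\setminus\overline\omega$ belongs to $H_0^1(\omega^*)$ but not to $H_0^1(\omega)$.

*If (2) fails, then $H$ has no eigenvalues.* Products $\eta(s)g(t)$ of test functions span a dense subspace of $H_0^1(\mathbb R\times\omega^*)$. So if (2) fails, then $H_0^1(\mathbb R\times\omega)=H_0^1(\mathbb R\times\omega^*)$. Thus $H$ is the Dirichlet Laplacian of the straight tube $\mathcal L(\mathbb R\times\omega^*)=\mathbb R\times\omega^*$, which has no eigenvalues by separation of variables.

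For example, a centred disc with one off-centre point removed must count as rotationally symmetric. The theorem therefore covers every cross-section for which the conclusion of [EK, Theorem 2] is true.
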